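\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maindual}{Main Theorem (dual form)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\w}{\omega}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\pwmf}{\mathcal{P}(\omega)/\mathrm{fin}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\rest}{\!\restriction\!}

\begin{document}

\title{Universal flows: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05, 54D40. Secondary: 03E50, 03C20}
\keywords{Stone-\v{C}ech remainder, universal flow, Continuum Hypothesis, trivial automorphism, locally finite group}

\begin{abstract}
A theorem of Brian asserts that, for every countable discrete group $G$, all $G$-flows of weight $\leq\aleph_1$ are quotients of $(G\times\w)^*$. We show that this is false for $G=\Z$, and that it holds exactly when $G$ is locally finite. It becomes true for all countable $G$ when $(G\times\w)^*$ is replaced by its subflow $(\beta G\times\w)^*$, and we give a short, direct proof of this.

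Under \ch\ it remains true that $\w^*$ carries a universal $G$-flow of weight $\leq\continuum$, and that $\pwmf$ has a universal automorphism. However, such an automorphism cannot be trivial.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countable discrete group. By a \emph{$G$-flow} we mean a nonempty compact Hausdorff space on which $G$ acts by homeomorphisms. Its \emph{quotients} are its images under continuous equivariant maps. A flow is \emph{universal} for a class of flows if it belongs to the class and has every member of the class as a quotient.

The rule $g(h,n)=(gh,n)$ makes the Stone-\v{C}ech remainder $(G\times\w)^*$ into a $G$-flow. The main theorem of Brian's paper \cite{Brian} asserts that every $G$-flow of weight $\leq\aleph_1$ is a quotient of this one, so that under the Continuum Hypothesis (\ch) it is universal for weight $\leq\continuum$.\footnote{All references to \cite{Brian} are to the arXiv text, first posted in February 2018. We have not compared it with the journal version.}

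\emph{That theorem cannot be proved as stated, because it is false.} Let $\Z$ act on $\w_1+1$ by the identity, and suppose this flow is a quotient of $(\Z\times\w)^*$. The preimages of the isolated points give $\aleph_1$ infinite, pairwise almost disjoint subsets of $\Z\times\w$, each of which differs only finitely from its translate by $1$. Any such set contains all but finitely many of the columns $\Z\times\{n\}$ that it meets, and it meets each remaining column in a finite union of intervals. Being infinite, it contains a half-line in some column. There are only countably many half-lines, so two of the sets contain the same one, which is a contradiction.

We prove the following in its place. Recall that a group is \emph{locally finite} if its finitely generated subgroups are finite.

\begin{mainthm}
Let $G$ be a countable discrete group, and let $\Omega_G$ be the subflow of $(G\times\w)^*$ consisting of the ultrafilters that contain no column $G\times\{n\}$.
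\begin{enumerate}
\item $\Omega_G$ has every $G$-flow of weight $\leq\aleph_1$ as a quotient.
\item Under \ch, $\Omega_G$ is homeomorphic to $\w^*$ and is universal for $G$-flows of weight $\leq\continuum$.
\item $(G\times\w)^*$ has every $G$-flow of weight $\leq\aleph_1$ as a quotient if and only if $G$ is locally finite.
\end{enumerate}
\end{mainthm}

Part (3) proves the original statement for every group for which it is true. Parts (1) and (2) recover its conclusions for all countable groups, with a different flow. Some change of this kind is necessary: it is consistent that no $\Z$-flow on $\w^*$ has the property in (1) (Corollary~\ref{cor:independent}).

All the positive statements come from one lemma about sequences, which does not mention groups or topology and whose proof takes half a page. It replaces the elementary submodels, metrizable reflections and approximate orbits of \cite{Brian}. We use no result of that paper, and we assume neither Parovi\v{c}enko's theorem nor any saturation theorem in proving (1) and (3).

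\medskip

The case $G=\Z$ can be restated for Boolean algebras. An automorphism $\varphi$ of $\pwmf$ \emph{embeds} in an automorphism $\tau$ if $j\circ\varphi=\tau\circ j$ for some injective endomorphism $j$ of $\pwmf$. An automorphism is \emph{trivial} if it is induced by a bijection between cofinite subsets of $\w$.

\begin{maindual}
Under \ch, there is an automorphism $\tau$ of $\pwmf$ in which all automorphisms embed. No such $\tau$ is trivial, or even embeds in a trivial automorphism.
\end{maindual}

The second sentence contradicts the dual form stated in \cite{Brian}, where $\tau$ is claimed to be trivial. It also answers negatively, under \ch, the question in \cite[Section 3.6]{Brian} of whether each automorphism embeds in a trivial one.

\medskip

Section~\ref{sec:lemma} states our Main Lemma, deduces parts (1) and (2) from it, and discusses earlier work, including the step of \cite{Brian} that fails. Section~\ref{sec:trivial} proves part (3) and the dual form. The Main Lemma is proved in Section~\ref{sec:proof}, which depends only on its statement and the definitions just before it.

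\section{The main lemma}\label{sec:lemma}

\subsection{Columns and remainders}

Put $D=G\times\w$. We regard $\beta D$ as the space of ultrafilters on $D$. For $A\subseteq D$, the set $A^*$ consists of the free ultrafilters containing $A$, and every clopen subset of $D^*$ has this form. The action of $G$ on $D$ is free, and it extends continuously to $\beta D$. The set
\[
\Omega_G=\{\U\in\beta D : G\times\{n\}\notin\U\text{ for all }n\in\w\}
\]
is a closed invariant subset of $D^*$, so it is a flow of weight $\leq\continuum$. If $A\in\U\in\Omega_G$, then $A$ meets infinitely many columns. Let $e$ be the identity of $G$ and put $E=\{e\}\times\w$. Then $E^*\subseteq\Omega_G$.

The closures of the columns in $\beta D$ are disjoint clopen copies of $\beta G$, so their union $Z$ is a copy of $\beta G\times\w$. Since $D\subseteq Z\subseteq\beta D$, we have $\beta Z=\beta D$. Hence $\Omega_G=\beta Z\setminus Z=(\beta G\times\w)^*$.

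\subsection{From the main lemma to the universal flow}

Let $K$ be a structure for a countable first-order language. We use formulas without parameters, in the variables $v_\alpha$ for $\alpha<\w_1$. A formula \emph{holds at} a point $y\in K^{\w_1}$ if it is true in $K$ when each $v_\alpha$ is given the value $y(\alpha)$.

\begin{theorem}[the Main Lemma]\label{thm:lemma}
For every nonempty $X\subseteq K^{\w_1}$ there is a sequence $\langle y_n:n\in\w\rangle$ in $K^{\w_1}$ such that
\begin{enumerate}
\item[(a)] each formula that holds at every point of $X$ holds at $y_n$ for all but finitely many $n$;
\item[(b)] each formula that holds at some point of $X$ holds at $y_n$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The points $y_n$ need not belong to $X$. The next theorem is part (1) of the Main Theorem, slightly strengthened for use in part (3).

\begin{theorem}\label{thm:universal}
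If $X$ is a $G$-flow of weight $\leq\aleph_1$, there is a continuous equivariant map $\pi:\Omega_G\to X$ with $\pi[E^*]=X$.
\end{theorem}

\begin{proof}
Let $K=[0,1]^G$, with the shift action $(gu)(h)=u(hg)$, and let $G$ act coordinatewise on the powers of $K$. Choose continuous functions $f_\alpha:X\to[0,1]$, for $\alpha<\w_1$, that separate points. The map sending $x$ to the point with $\alpha$th coordinate $h\mapsto f_\alpha(hx)$ is an equivariant embedding of $X$ in $K^{\w_1}$. So we may assume that $X$ is a closed invariant subset of $K^{\w_1}$.

Since $G$ is countable, each $K^m$ with $1\leq m<\w$ has a countable base. Make $K$ a structure by taking, for every $m$ and every $B$ in this base, the two $m$-ary relations $B$ and $GB=\bigcup_{g\in G}gB$. The sets
\[
V=\{y\in K^{\w_1}:(y(\alpha_1),\dots,y(\alpha_m))\in B\}
\]
form a base for $K^{\w_1}$, and we call them \emph{basic}. Both $V$ and $GV$ are defined by atomic formulas. If $V$ misses $X$, then so does $GV$, because $X$ is invariant. Hence the sequence $\langle y_n\rangle$ given by the Main Lemma has these properties:
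\begin{enumerate}
\item[(i)] if a basic set misses $X$, it misses the whole orbit $Gy_n$ for all but finitely many $n$;
\item[(ii)] if a basic set meets $X$, it contains $y_n$ for infinitely many $n$.
\end{enumerate}

Let $\Phi:\beta D\to K^{\w_1}$ be the continuous extension of $(g,n)\mapsto gy_n$. It is equivariant on the dense set $D$, and therefore everywhere.

Let $\U\in\Omega_G$, and let $V$ be a basic neighborhood of $\Phi(\U)$. The set $\{(g,n):gy_n\in V\}$ belongs to $\U$, so it meets infinitely many columns. By (i), $V$ meets $X$. As $X$ is closed, $\Phi(\U)\in X$. Thus $\Phi[\Omega_G]\subseteq X$.

By (ii), each $x\in X$ is a cluster point of $\langle y_n\rangle$, and so is its limit along some free ultrafilter. Thus $X\subseteq\Phi[E^*]$, and we may take $\pi=\Phi\rest\Omega_G$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
The weight of $\Omega_G$ is at most $\continuum$, so under \ch\ its universality follows from Theorem~\ref{thm:universal}.

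To identify the underlying space, we quote a classical consequence of Parovi\v{c}enko's characterization of $\w^*$ \cite[Theorem 1.2.6]{vanMill}. Under \ch, if $Z$ is a zero-dimensional, locally compact, $\sigma$-compact, noncompact Hausdorff space of weight $\leq\continuum$, then $Z^*$ is homeomorphic to $\w^*$. This applies to $Z=\beta G\times\w$.
\end{proof}

\subsection{Comments on the proof and on earlier work}

For the one-element group, Theorem~\ref{thm:universal} is Parovi\v{c}enko's theorem \cite{Parovicenko} that compact Hausdorff spaces of weight $\leq\aleph_1$ are continuous images of $\w^*$. Building the map by a recursion of length $\w_1$ is standard; see B{\l}aszczyk and Szyma\'nski \cite{BS}. Dow and Hart \cite{DH} used elementary submodels to control such a recursion for continua, and Brian \cite{Omega,Brian} adapted their method to dynamics. We take two ideas from \cite{Brian}. One is to obtain the quotient map from a sequence in a cube surrounding $X$. The other is to fill each column with an orbit, as is done there for metrizable flows. The embedding in a shift is folklore.

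The diagonalization in our Main Lemma is the familiar one behind the countable saturation of ultraproducts and of reduced products over the Fr\'echet filter. The latter is due to J\'onsson and Olin \cite{JO}, and to Farah and Shelah \cite{FS} for metric structures. We claim no novelty for this technique. It suits $\Omega_G$ because the clopen algebra of $\Omega_G$, with its $G$-action, is the reduced power of $\mathcal P(G)$.

The closest earlier work on the negative side is by Brian and Farah \cite{BF}. They show that $\pwmf$ with a trivial automorphism is countably saturated exactly when the inducing map has only finitely many infinite orbits. They also identify the atoms of the algebra of fixed elements, which for $\Z\times\w$ are the half-lines used above. Hart and van Mill \cite{HvM} study a different notion of universality, defined by invariant subspaces instead of quotients, and reach conclusions parallel to our dual form. We know of no earlier record of the counterexamples given here.

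Our counterexample also refutes the main lemma of \cite{Brian}, from which the main theorem there is correctly deduced. The gap is in the successor step of the recursion in \cite[Section 4.3]{Brian}. In the notation used there, the index set is cut into finite intervals $(k(m),k(m+1)]$. On each interval, the new coordinates are copied from old coordinates that depend on $m$. The verification of (H1) then compares the terms indexed by $n$ and $\varphi_p(n)$ as though both had been copied from the same old coordinates. This is unjustified when $n$ and $\varphi_p(n)$ lie in different intervals. For $\Z\times\w$ that happens infinitely often, however the intervals are chosen. In our proof each choice determines a whole column, so the action never crosses from one choice to another. Nothing here contradicts the theorem on quotients of the shift map in \cite{Omega}, which has a separate proof.

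\section{Trivial flows (and automorphisms of $\pwmf$)}\label{sec:trivial}

\subsection{The flow $(G\times\w)^*$}

The next two theorems together prove part (3) of the Main Theorem.

\begin{theorem}\label{thm:lf}
If $G$ is locally finite, then $D^*$ has every $G$-flow of weight $\leq\aleph_1$ as a quotient.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:universal}, it is enough to find a continuous equivariant map $D^*\to\Omega_G$ whose image contains $E^*$.

Write $G$ as the union of finite subgroups $G_0\subseteq G_1\subseteq\cdots$, and put $D_k=G_k\times\{n:n<k\}$. The sets $D_{k+1}\setminus D_k$ are finite and nonempty, and they partition $D$. Each $D_{k+1}\setminus D_k$ is $G_k$-invariant, so we may split it into $G_k$-orbits. List all the orbits so obtained, for all $k$, as $B_0,B_1,\dots$, and choose $d_n\in B_n$.

Each $d\in D$ lies in exactly one $B_n$, and then $d=hd_n$ for exactly one $h\in G$. Define $q:D\to D$ by $q(d)=(h,n)$.

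The preimage under $q$ of the $n$th column is the finite set $B_n$, so the extension $\beta q$ maps $D^*$ into $\Omega_G$. Since $q(d_n)=(e,n)$, the image of $D^*$ contains $E^*$. Finally, let $g\in G_k$. If $d\notin D_k$, then $d$ and $gd$ lie in the same $B_n$, and so $q(gd)=gq(d)$. As $D_k$ is finite, $\beta q$ commutes with $g$ on $D^*$.
\end{proof}

\begin{theorem}\label{thm:notlf}
If $G$ is not locally finite, then $\w_1+1$ with the identity action is not a quotient of $D^*$.
\end{theorem}

\begin{proof}
We use a standard argument from the theory of ends. Let $S\subseteq G$ be a finite set that generates an infinite subgroup. Let $\Gamma$ be the graph on $D$ with edges $\{d,sd\}$, for $d\in D$ and $s\in S$. Its components are the orbits of that subgroup, so they are all infinite. Let $\mathcal C$ be the family of all infinite components of graphs $\Gamma-F$, where $F$ is a finite set of edges. This family is countable.

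Suppose that $A\subseteq D$ is infinite and $A^*$ is invariant. Then $A\mathbin{\triangle}s^{-1}A$ is finite for each $s\in S$, so the set $F$ of edges with exactly one endpoint in $A$ is finite. The set $A$ is a union of components of $\Gamma-F$. Only finitely many components of $\Gamma-F$ are finite, since each finite one contains an endpoint of an edge in $F$. Hence $A$ contains a member of $\mathcal C$.

It follows that every disjoint family of nonempty invariant clopen subsets of $D^*$ is countable. But a quotient map onto $\w_1+1$ would give an uncountable such family, namely the preimages of the isolated points.
\end{proof}

\subsection{Universal automorphisms}

One might hope to repair the case $G=\Z$ by using another trivial autohomeomorphism of $\w^*$. A single flow rules out all of them.

Let $\overline{\Z}=\Z\cup\{-\infty,+\infty\}$ have the order topology. Let $W$ be the $\Z$-flow on $(\w_1+1)\times\overline{\Z}$ generated by $f(\alpha,z)=(\alpha,z+1)$, where $\pm\infty+1=\pm\infty$. Its weight is $\aleph_1$.

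\begin{theorem}\label{thm:notrivial}
Let $p$ be a bijection between cofinite subsets of $\w$, and let $p^*$ be the autohomeomorphism of $\w^*$ that it induces. Then $W$ is not a quotient of the $\Z$-flow generated by $p^*$.
\end{theorem}

\begin{proof}
Suppose $\pi:\w^*\to W$ is a continuous surjection with $\pi\circ p^*=f\circ\pi$. For each successor ordinal $\alpha<\w_1$, the set $U_\alpha=\{\alpha\}\times[0,+\infty]$ is clopen, and $f[U_\alpha]\subsetneq U_\alpha$. Write $\pi^{-1}[U_\alpha]=A_\alpha^*$. The sets $A_\alpha$ are pairwise almost disjoint, and
\[
p[A_\alpha]^*=\pi^{-1}[f[U_\alpha]]\subsetneq A_\alpha^*.
\]

Fix $A=A_\alpha$. The display shows that $A\setminus p[A]$ is infinite and that
\[
F=\{a\in A: p(a)\text{ is undefined or lies outside }A\}
\]
is finite. From each $b\in A\setminus p[A]$, follow the path $b,p(b),p^2(b),\dots$, stopping if it reaches $F$. These paths stay in $A$. Suppose $p^i(b)=p^j(b')$ is a point on two of them, with $i\leq j$. Then $b=p^{j-i}(b')$, and since $b\notin p[A]$, this forces $i=j$ and $b=b'$. So the paths are pairwise disjoint, and none repeats a point. Only finitely many of them can reach $F$, so $A$ contains an infinite forward orbit of $p$.

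There are only countably many forward orbits, so two of the sets $A_\alpha$ contain the same infinite one. This contradicts their almost disjointness.
\end{proof}

\begin{proof}[Proof of the dual form of the Main Theorem]
By Stone duality, the automorphisms of $\pwmf$ correspond to the $\Z$-flows on $\w^*$, and $\varphi$ embeds in $\tau$ exactly when the flow of $\varphi$ is a quotient of the flow of $\tau$.

Assume \ch. By part (2) of the Main Theorem, $\Omega_\Z$ may be regarded as a flow on $\w^*$, and all automorphisms embed in the corresponding automorphism.

Now let $\tau$ be any automorphism in which all automorphisms embed. Its flow has $\Omega_\Z$ as a quotient, and hence also $W$. If $\tau$ embedded in a trivial automorphism, then $W$ would be a quotient of the flow of that automorphism, contrary to Theorem~\ref{thm:notrivial}.
\end{proof}

\begin{corollary}\label{cor:independent}
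The existence of a $\Z$-flow on $\w^*$ that has every $\Z$-flow of weight $\leq\aleph_1$ as a quotient is independent of \zfc.
\end{corollary}

\begin{proof}
Such a flow exists under \ch, by the Main Theorem. Shelah \cite{Shelah} proved it consistent with \zfc\ that all automorphisms of $\pwmf$ are trivial. In that case no $\Z$-flow on $\w^*$ has $W$ as a quotient, by Theorem~\ref{thm:notrivial}.
\end{proof}

\section{Proof of the main lemma}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:lemma}]
For $\alpha\leq\w_1$, let $L_\alpha$ be the set of formulas whose free variables are among the $v_\xi$ with $\xi<\alpha$. Whether such a formula holds at $y$ depends only on $y\rest\alpha$. We identify formulas that differ only in the names of their bound variables, so that $L_\alpha$ is countable when $\alpha<\w_1$.

We choose the coordinates of the $y_n$ by recursion. The inductive hypothesis at $\alpha$ is that every $y_n\rest\alpha$ has been defined and that (a) and (b) hold for the formulas in $L_\alpha$. At $\alpha=0$ this is true because $L_0$ consists of sentences and $X$ is nonempty. It persists at limit ordinals, including $\w_1$, because a formula has only finitely many free variables.

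Assume the hypothesis at $\alpha<\w_1$. Let $\varphi_0,\varphi_1,\dots$ list the formulas in $L_{\alpha+1}$ that hold at every point of $X$. Let $\psi_0,\psi_1,\dots$ list those that hold at some point of $X$, each one occurring infinitely often. Put $\theta_k=\varphi_0\wedge\dots\wedge\varphi_k$. The formulas
\[
\exists v_\alpha\,\theta_k
\qquad\text{and}\qquad
\exists v_\alpha\,(\theta_k\wedge\psi_k)
\]
belong to $L_\alpha$. The first holds at every point of $X$, and the second holds at some point of $X$. By the inductive hypothesis, we can therefore choose $n_0<n_1<\cdots$ so that the first holds at $y_n\rest\alpha$ for all $n\geq n_k$, and the second holds at $y_{n_k}\rest\alpha$.

Now choose $y_n(\alpha)\in K$ to be
\begin{itemize}
\item a witness to $\exists v_\alpha\,(\theta_k\wedge\psi_k)$, if $n=n_k$;
\item a witness to $\exists v_\alpha\,\theta_k$, if $n_k<n<n_{k+1}$;
\item arbitrary, if $n<n_0$.
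\end{itemize}
Then $\varphi_k$ holds at $y_n\rest(\alpha+1)$ for all $n\geq n_k$, which gives (a) for $L_{\alpha+1}$. Also $\psi_k$ holds at $y_{n_k}\rest(\alpha+1)$. Each formula on the second list occurs infinitely often, so this gives (b) for $L_{\alpha+1}$.

The hypothesis at $\w_1$ is the statement of the lemma.
\end{proof}

\end{document}
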